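\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{identity}{Identity}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\II}{\mathrm{I\!I}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\done}{\hfill$\square$\medskip}

\begin{document}

\title{Cosmic Censorship and the Penrose Inequality\\ without a Final State}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Penrose derived his inequality from cosmic censorship together with the assumption that a black hole settles down to a known stationary solution. We remove the second assumption in two settings, using the null energy condition. First, we prove the sharp Penrose inequality with angular momentum for censored black strings asymptotic to a warped product of the BTZ spacetime with any compact manifold. This holds in every dimension, with no symmetry and no assumption on the late time behavior of the interior. The proof uses nearly null untrapped surfaces in cyclic covers. Second, we prove the sharp inequality, and a sharp bound on the surface gravity, for spherically symmetric black holes which are asymptotically flat or anti-de Sitter, under conditions on the far region. Here the tool is a virial identity which forces blowup in finite time if the inequality fails.
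\end{abstract}

\section{Introduction}

The Penrose inequality began as a consequence of two beliefs about gravitational collapse \cite{PENROSE}. The first, cosmic censorship, says that distant observers live forever and never see a singularity. The second, the final state conjecture, says that what they do see converges to a Kerr black hole. The area of the event horizon increases, the mass decreases, and Kerr satisfies $m\ge\sqrt{A/16\pi}$. Hence this inequality should hold from the start. As Bray and Khuri explain \cite{BK}, a counterexample would refute one of the steps, and censorship is the step usually suspected.

Most work since then has bypassed this argument and attacked the inequality on initial data satisfying the dominant energy condition. Huisken and Ilmanen \cite{HI} and Bray \cite{BRAY} settled the time symmetric case. Bray and Khuri \cite{BK} proposed reducing the general case to it with a generalized Jang equation. Recent preprints of OpenAI give proofs for general asymptotically flat data \cite{OAI1} and for three dimensional asymptotically anti-de Sitter data \cite{OAI2}. We do not use these results.

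They leave open the implication that made the inequality interesting:
\begin{center}
\emph{Does cosmic censorship alone imply the Penrose inequality?}
\end{center}
The question matters wherever no theorem on initial data is available. One such place is matter obeying only the \emph{null energy condition},
\[
\Ric(k,k)\ge0\quad\text{for all null vectors }k,
\]
which is all that the area theorem needs. Folkestad \cite{FOLK} found scalar field data of this kind which violate the inequality. Another is gravity with compact extra dimensions, where a uniform horizon need not have the largest area for its mass \cite{GL}. In both cases the final state step of Penrose's argument is unavailable. Stationary black holes may carry hair or be nonuniform, and with a reflecting anti-de Sitter boundary there is no clear reason for a solution to settle down at all.

We answer the question affirmatively in two settings. To describe the first, recall the BTZ metric \cite{BTZ} with mass $M$ and angular momentum $J$,
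\[
g_{BTZ}=-(r^2-M)dt^2-J\,dt\,d\phi+r^2d\phi^2+\frac{dr^2}{\Delta},
\qquad \Delta=r^2-M+\frac{J^2}{4r^2},
\]
where $\phi$ has period $2\pi$. We allow any real $M$ and $J$. Let $(X,g_X)$ be a closed connected Riemannian manifold, possibly a point, let $\omega\in C^\infty(X)$, and set
\[
g_0=e^{2\omega}g_{BTZ}+g_X,\qquad V=\int_Xe^\omega\,dV_X .
\]
Metrics of this form, for example with $X=S^3\times T^4$, describe the near horizon regions of black strings in supergravity.

\begin{definition}\label{def:btz}
Consider a spacetime whose past boundary is an acausal spacelike hypersurface $\Sigma$. It is BTZ at infinity if it has an end $\cE=\{t\ge0,\ r\ge R_0\}\times X$, meeting $\Sigma$ in $\{t=0\}$, on which
\[
g=e^{2a}(g_0+h).
\]
Here the function $a$, the components of $h$ on the vector fields $\partial_t$, $\partial_\phi$, $r\partial_r$ and on a fixed finite set of fields spanning $TX$, and the first derivatives of all these along the same fields, tend to zero uniformly as $r\to\infty$.
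\end{definition}

No rate of decay is required. We take $R_0$ so large that $\partial_t$ is future timelike and the cylinders $\{r=R\}$ are timelike in $\cE$. The \emph{exterior} is $N=I^-(\cE)$. We write $\Omega=N\cap\Sigma$ and $N_R=N\setminus\{r>R\}$. Thus $\Sigma\setminus\Omega$ is the black hole at the initial time.

\begin{definition}
The spacetime is censored if, for all large $R$, the region $N_R$ is strongly causal and the causal past in $N_R$ of each compact set is compact. It is a black string if $d\phi/2\pi$ extends from $\cE$ to a class in $H^1(N;\mathbb Z)$.
\end{definition}

Censorship here means global hyperbolicity of the region visible from the cylinder $r=R$, which exists for all time. The second condition says that the circle at infinity can be unwound throughout the exterior. It holds, for example, if $\Omega$ is a product with the $\phi$ circle, and remains true when further black holes are cut out. When $X$ is a point it is automatic for every orientable exterior of a black hole, as we check in section \ref{sec:string}.

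Event horizons need not be smooth, so we measure area from the outside.

\begin{definition}
Let $U$ range over the smoothly bounded open subsets of $\Omega$ which contain all sufficiently large $r$ and whose closures in $\Omega$ are otherwise compact. The horizon area is
\[
A_H=\sup_{K\subset\Omega\ \mathrm{compact}}\ \ \inf_{U\supset K}|\partial U| .
\]
\end{definition}

Taking $K$ empty shows that $A_H$ is at least the minimal area needed to enclose the black hole, and hence to enclose any surface hidden in it. That is the area in the usual Penrose conjecture. By lower semicontinuity of perimeter, $A_H$ is also at least the area of the event horizon in $\Sigma$ when the black hole is a compact Lipschitz domain.

\begin{theorem}\label{thm:string}
(The Penrose Inequality for Black Strings)\\
Suppose that a censored black string is BTZ at infinity and satisfies the null energy condition. Then
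\begin{equation}\label{eq:cardy}
A_H\le \pi V\left(\sqrt{(M+J)_+}+\sqrt{(M-J)_+}\right),
\end{equation}
where $x_+=\max(x,0)$. Equality holds for $g_0$ when $M>|J|$.
\end{theorem}

The right side is the area corresponding to Cardy's entropy formula \cite{BH,STROM}. The theorem assumes no symmetry, no particular matter model, and no bounds on the geometry in $r\le R_0$ as $t\to\infty$. To our knowledge it is the first sharp Penrose inequality with compact extra dimensions that does not assume symmetry. It also applies to stationary exteriors, and shows that no lumpy or hairy black string has more entropy than $g_0$ with the same $M$ and $J$. Some topological hypothesis is needed, since a small black hole placed in global $AdS_3\times X$ would have $M$ near $-1$ and positive area.

Our second setting has the usual asymptotics, but is spherically symmetric. Let $p\ge2$ be the dimension of the spheres, and let $\lambda=0$ in the flat case and $\lambda=1$ in the anti-de Sitter case. In Bondi coordinates,
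\begin{equation}\label{eq:bondi}
g=-\chi^2f\,du^2-2\chi\,du\,dr+r^2g_{S^p},\qquad f=1+\lambda r^2-\frac{2m}{r^{p-1}},
\end{equation}
where $m(u,r)$ is the Hawking mass.

\begin{definition}\label{def:sph}
A censored spherical exterior is a smooth metric \eqref{eq:bondi} on $\{u\ge0,\ r\ge\rho(u)\}\times S^p$ with $\chi,f>0$ and $\chi\to1$ as $r\to\infty$. The inner boundary $r=\rho(u)$ is an ingoing light cone on which $f$ is bounded. In addition there is a radius $R$ for which one of the following holds.
\begin{itemize}
\item[(F)] $\lambda=0$, and on $r\ge R$ the dominant energy condition holds and $m$ is bounded.
\item[(H)] $\lambda=1$, $m$ is bounded below on $r\ge R$, and as $r\to\infty$, locally uniformly in $u$, $m$ converges, $rm_r\to0$ and $r^{p+2}\chi_r\to0$.
\end{itemize}
\end{definition}

These coordinates describe the part of the exterior to the future of one distant sphere. Censorship is the statement that they exist for all $u\ge0$. The bound on $f$ holds if the inner cone crosses the event horizon at a regular sphere. Define
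\[
r_0=\lim_{u\to\infty}\rho,\qquad
M=\limsup_{u\to\infty}\lim_{r\to\infty}m,\qquad
\kappa=\liminf_{u\to\infty}\frac{-\log|\rho'(u)|}{u}.
\]
Then $r_0$ is the radius of the event horizon on the inner cone and $M$ is the final mass. The number $\kappa$ is the mean rate of redshift of an infalling source, and equals the surface gravity for a static black hole.

\begin{theorem}\label{thm:sph}
(The Penrose Inequality for Censored Spherical Black Holes)\\
A censored spherical exterior with $r_0>0$ which satisfies the null energy condition has
\begin{equation}\label{eq:sph}
2M\ge r_0^{p-1}+\lambda r_0^{p+1}
\qquad\text{and}\qquad
(p+1)M\ge r_0^{p-1}+\kappa r_0^p .
\end{equation}
Both are equalities for Schwarzschild and Schwarzschild--anti-de Sitter.
\end{theorem}

Suppose such an exterior develops from spherical initial data containing a trapped sphere. Its outgoing rays start outside that sphere, and $r$ increases along them by the Raychaudhuri equation. So $r_0$ is at least the minimal enclosing radius of the trapped sphere. Since the mass does not increase, the initial data satisfy the Penrose inequality. In particular, violating data such as those of \cite{FOLK} can neither settle down to a hairy black hole nor oscillate forever within the class of definition \ref{def:sph}.

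For static spherical black holes the first inequality is due to Xiao and Yang \cite{XY} in the anti-de Sitter case. Yang, Li and Cai \cite{YLC} conjectured both inequalities under the null energy condition in the flat case, proved them for static spherical black holes, and also drew consequences for dynamical ones. What is new in theorem \ref{thm:sph} is that no limiting state is assumed to exist. In a different direction, Ellithy \cite{ELL} weakened the final state conjecture to a quasi final state hypothesis without assuming symmetry. Engelhardt and Horowitz \cite{EH} gave a holographic argument for the inequality, and Engelhardt and Nally \cite{EN} proved it for spherical data in scalar theories with a superpotential.

We do not prove the implication for asymptotically flat spacetimes without symmetry, nor for general anti-de Sitter spacetimes of dimension four and higher. These cases are discussed in section \ref{sec:open}.

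\section{The Case of Equality}\label{sec:eq}

Both proofs start from a way of reading off the horizon of the model spacetime without going near it.

On the cylinder $r=R$ in the BTZ spacetime, the induced metric and the second fundamental form for the outward normal $\nu=\sqrt\Delta\,\partial_r$ are
\begin{equation}\label{eq:cyl}
\gamma=R^2(d\phi^2-dt^2)+M\,dt^2-J\,dt\,d\phi,\qquad
\II=R\sqrt\Delta\,(d\phi^2-dt^2).
\end{equation}
The metric $\gamma$ has constant coefficients and determinant $-R^2\Delta$. The usual formula for the curvature of a plane curve therefore gives the following.

\begin{identity}\label{id:curve}
A spacelike curve $t=\tau(\phi)$ in the cylinder, with slope $\alpha=\tau'$, has length element $\sigma\,d\phi$, where
\[
\sigma^2=R^2(1-\alpha^2)+M\alpha^2-J\alpha .
\]
If $\eta$ is its future unit normal in the cylinder, its expansions along the inward null normals $-\nu\pm\eta$ are $-k_0\pm k_1$, where
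\[
k_0=\frac{R\sqrt\Delta\,(1-\alpha^2)}{\sigma^2},\qquad
|k_1|=\frac{R\sqrt\Delta\,|\alpha'|}{\sigma^3}.
\]
\end{identity}

Thus the helices of slope $\pm1$ are geodesics when $M>|J|$, and their length per unit angle is $\sqrt{M\mp J}$, however large $R$ is. The average of these two numbers is the horizon radius. A closed zigzag made of the two helices is as short as the horizon. Its corners spoil the sign of the expansions, but in a cover of high degree there is room to turn slowly.

For Schwarzschild and Schwarzschild--anti-de Sitter we have $\chi=1$, $m=M$, and
\[
\tfrac12r^{p+2}(f/r^2)_r+r^{p-1}=(p+1)M .
\]
Evaluating this at the horizon gives equality in the second part of \eqref{eq:sph}. Integrating it against $r^{-p-2}dr$ from the horizon to infinity gives equality in the first. In section \ref{sec:virial} we will see that, in general, the null energy condition makes an analogue of the left side increase with $r$, up to a time derivative.

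\section{Untrapped Surfaces and the Area of the Horizon}\label{sec:untrapped}

In this section $N$ denotes any spacetime satisfying the null energy condition whose boundary consists of an acausal spacelike past boundary $\Omega$ and a timelike cylinder $\cC=[0,\infty)\times Y$. Here $Y=\partial\Omega$ is compact and $\partial_t$ is future timelike on $\cC$. We assume that $N$ is strongly causal and that causal pasts of compact sets are compact. All curves are taken in $N$.

Two standard facts remain valid with a timelike boundary \cite{AFS}. Causal curves in a compact set have bounded length in an auxiliary Riemannian metric and subconverge to causal curves. Also, a causal curve containing a timelike arc can be replaced by a timelike curve with the same endpoints.

\begin{definition}
A cut is a spacelike graph $S=\{t=\tau(y)\}$ in $\cC$. It is untrapped if its expansions along both null normals on the inner side of $\cC$, one future directed and one past directed, are negative.
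\end{definition}

We will bound the horizon by sliding an untrapped cut backwards along its inward light rays. This use of focusing goes back to the area theorem \cite{HE}, and is familiar from the study of causal wedges and extremal surfaces \cite{HR,WALL}. The point requiring care is that the rays must not return to $\cC$.

\begin{lemma}\label{lem:normal}
Let $S$ be a cut with $\tau>0$. Let $c$ be a causal curve from a point $x\notin I^-(S)$ to $S$ which meets $\cC$ only at its final point. Then $c$ is a null geodesic normal to $S$, with no focal point of $S$ strictly between its endpoints. The same holds with time reversed.
\end{lemma}

\textit{Proof:} The curve is achronal, so it is a null geodesic, and it extends smoothly to its endpoint $b=c(0)$. If it is not normal to $S$, there is $z\in T_bS$ with $c'(0)+z$ future timelike. Use a chart at $b$ in which $N$ is a half space. For small $\epsilon>0$, the straight segment from $c(-\epsilon)$ to a point $b+\epsilon z+O(\epsilon^2)$ of $S$ is timelike and lies in $N$. This contradicts $x\notin I^-(S)$.

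So $c$ is normal to $S$, and hence transverse to $\cC$. The usual variation past a focal point \cite{ONEILL} therefore stays in $N$, and would again give $x\in I^-(S)$. \done

The next lemma says that there are no shortcuts through the interior. It is in the spirit of the time delay theorems of \cite{PSW,GW}, and its last step is a null version of Frankel's argument \cite{FRANKEL}.

\begin{lemma}\label{lem:acausal}
Let $\tau>0$, and suppose $S_s=\{t=s\tau\}$ is an untrapped cut for every $s\in[0,1]$. Then $S_1$ is acausal.
\end{lemma}

\textit{Proof:} The cut $S_0\subset\Omega$ is acausal. We show that the set of $s$ with $S_s$ acausal is open and closed.

Suppose $s_j\to s$, and that nonconstant causal curves join $S_{s_j}$ to itself. They lie in one compact set. They cannot shrink to a point, since the directions of their chords in a chart would subconverge to a causal direction tangent to the spacelike $S_s$. Hence a subsequence converges to a nonconstant causal curve from $S_s$ to itself. This proves openness.

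Now suppose $s_j\to s>0$ with each $S_{s_j}$ acausal, and put $S=S_s$. A timelike curve from $S$ to itself could be perturbed to one from $S_{s_j}$ to itself, so $S$ is achronal. Suppose a nonconstant causal curve joins $S$ to itself. It cannot meet $\cC$ above or below $S$, since adding a segment along $\partial_t$ would then violate achronality. It cannot lie in $S$, which is spacelike. So it has a subarc $c$ from $a\in S$ to $b\in S$ which otherwise lies in the interior of $N$.

The interior points of $c$ lie in neither $I^+(S)$ nor $I^-(S)$. By lemma \ref{lem:normal}, $c$ is a null geodesic, normal to $S$ at both ends, with no interior focal point of either end. Fix an interior point $x$. Near $x$, the future inward normals of $S$ near $a$ form a smooth null hypersurface $\mathcal H_a$, and the past inward normals near $b$ form another, $\mathcal H_b$. They are tangent at $x$, and by achronality $\mathcal H_a$ lies on the future side of $\mathcal H_b$. Their expansions along the future directed tangent of $c$ thus satisfy $\theta_a\ge\theta_b$ at $x$.

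On the other hand $S$ is untrapped, so $\theta_a<0$ at $a$ and $\theta_b>0$ at $b$. By the Raychaudhuri equation, both are nonincreasing towards the future. Hence $\theta_a<0<\theta_b$ at $x$, a contradiction. \done

\begin{lemma}\label{lem:area}
Let $S=S_1$ be as in lemma \ref{lem:acausal}. Then $I^-(S)\cap\Omega$ is a relatively compact neighborhood of $Y$ in $\Omega$, and its frontier $\Gamma$ has area at most $|S|$.
\end{lemma}

\textit{Proof:} The first claim holds because $\tau>0$ and $J^-(S)$ is compact. Each $x\in\Gamma$ lies in $J^-(S)\setminus I^-(S)$. Follow a causal curve from $x$ to $S$ until it first meets $\cC$. This point is not below $S$, because $x\notin I^-(S)$. It is not above $S$, because $S$ is acausal. So it lies on $S$, and lemma \ref{lem:normal} applies.

Following the past inward null normals until they cross $\Omega$ defines a smooth map from an open subset of $S$ to $\Omega$. The expansion starts negative and stays negative until the first focal point. Since the area element of a section of a null hypersurface does not depend on its tilt, the Jacobian is at most one on every ray with no focal point before $\Omega$. These rays cover $\Gamma$, and the area formula finishes the proof. \done

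\section{Proof of the Penrose Inequality for Black Strings}\label{sec:string}

Fix constants $c_\pm>(M\mp J)_+$. For large $R$, define slopes $\alpha_-<0<\alpha_+$ by
\[
R^2(1-\alpha_\pm^2)=\delta_\pm,\qquad \delta_\pm=c_\pm-(M\mp J)>0 .
\]
Then $\alpha_\pm\to\pm1$ and $\sigma(\alpha_\pm)^2\to c_\pm$ as $R\to\infty$. Curves with these slopes are boosted by a factor of order $R$, so we must check that the errors in definition \ref{def:btz} remain small on them.

\begin{lemma}\label{lem:pert}
If $R$ is large, then every graph $S=\{r=R,\ t=\tau(\phi)\}\times X$ in $\cE$, or in a cover of $\cE$, whose slope satisfies
\begin{equation}\label{eq:slope}
\alpha_-\le\alpha\le\alpha_+,\qquad |\alpha'|\le\tfrac12\sigma(1-\alpha^2)
\end{equation}
is spacelike and untrapped for $g$. Its area element is $(1+o(1))e^\omega\sigma\,d\phi\,dV_X$ as $R\to\infty$, uniformly over all such graphs.
\end{lemma}

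\textit{Proof:} All bounds in this proof are independent of $R$ and of the graph. Put $q=R^2(1-\alpha^2)$. When $\pm\alpha\ge0$ we have $q\ge\delta_\pm$ and $1-|\alpha|\le q/R^2$, so
\[
\sigma^2=(q-\delta_\pm)+c_\pm+O(q/R^2).
\]
Hence $\sigma$ has a positive lower bound, and $k_0=(\sqrt\Delta/R)\,q/\sigma^2$ lies between two positive constants. By \eqref{eq:slope}, $|k_1|\le k_0/2$.

In the warped product $g_0$, the terms of the connection involving $d\omega$ are tangent to $S$. So the second fundamental form of $S$ comes only from the curve. It is bounded in the frame $e^{-\omega}\nu$, $e^{-\omega}\eta$, and the inward null expansions $e^{-\omega}(-k_0\pm k_1)$ are less than a fixed negative constant.

It remains to show that $h$, $\nabla^{g_0}h$ and $da$ are $o(1)$ in the frame consisting of $v=(\partial_\phi+\alpha\partial_t)/\sigma$, $\eta$, $\nu$ and an orthonormal frame of $X$. Here
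\[
\eta=\frac{(R^2-J\alpha/2)\,\partial_t+\big((R^2-M)\alpha+J/2\big)\,\partial_\phi}{\sigma R\sqrt\Delta}.
\]
Thus $v$ and $\eta$ are combinations of $\partial_t,\partial_\phi$ with bounded coefficients, and $\nu$ is a bounded multiple of $r\partial_r$. This proves the claim for $h$ and $da$.

To compute $\nabla^{g_0}h$ at a point, extend $v$ and $\eta$ with constant coefficients. The derivatives of the components of $h$ are then $o(1)$. The connection coefficients of the frame come from $X$, from $d\omega$, and from the components of $\II$ on $v$ and $\eta$. These last are bounded, because \eqref{eq:cyl} gives
\[
\II=\frac{\sqrt\Delta}{R}\left(\gamma-M\,dt^2+J\,dt\,d\phi\right).
\]
So $\nabla^{g_0}h=o(1)$. The induced metric, null normals and null expansions of $S$ for $g$ therefore differ by $o(1)$ from those for $g_0$. \done

\textit{Proof of theorem \ref{thm:string}:} Fix a compact $K\subset\Omega$, and take $R$ so large that $K$ lies inside $r=R$ and lemma \ref{lem:pert} applies. Choose a smooth $2\pi$-periodic function $H\ge0$ such that $H'$ takes values in $[\alpha_-,\alpha_+]$ and equals $\alpha_-$ or $\alpha_+$ outside a set of measure $R^{-2}$. Since $H'$ has mean zero, each of the two values is taken on a set of measure $\pi+o(1)$. Since $\sigma\le2R$,
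\[
\int_0^{2\pi}\sigma(H')\,d\phi=\pi(\sqrt{c_+}+\sqrt{c_-})+o(1).
\]

The class extending $d\phi/2\pi$ defines an $n$-fold cyclic cover of $N_R$, in whose end $\phi$ has period $2\pi n$. A finite cover inherits strong causality and compactness of causal pasts, so section \ref{sec:untrapped} applies to it. For $T>0$ consider the cut $S$ of its boundary cylinder given by
\[
\tau(\phi)=T+nH(\phi/n).
\]
For $s\in[0,1]$, the graph of $s\tau$ has slope $sH'(\phi/n)\in[\alpha_-,\alpha_+]$ and $|\alpha'|\le\max|H''|/n$. With $R$ fixed, $\sigma(1-\alpha^2)$ has a positive minimum on $[\alpha_-,\alpha_+]$. So we may fix $n$, independent of $T$, such that all of these graphs satisfy \eqref{eq:slope}. By lemmas \ref{lem:pert} and \ref{lem:area}, the past of $S$ meets the lifted initial slice in a relatively compact open set $W_T$ with perimeter at most
\[
|S|=n\left[\pi V(\sqrt{c_+}+\sqrt{c_-})+o(1)\right].
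\]

Every point of the cover can be joined to the cylinder by a future timelike curve. Hence $W_T$ contains the full preimage of $K$ when $T$ is large. For $x\in\Omega\cap N_R$, let $\zeta(x)$ be the fraction of the $n$ preimages of $x$ which lie in $W_T$. Then $\zeta$ has compact support, equals one near $K$ and near $r=R$, and has total variation at most $|S|/n$. Extend it by one to $r>R$ and mollify. By the coarea formula and Sard's theorem, there are admissible superlevel sets $U\supset K$ with $|\partial U|$ at most $|S|/n$ plus an arbitrarily small error.

Letting $R\to\infty$, and then $c_\pm\to(M\mp J)_+$, proves \eqref{eq:cardy}.

For $g_0$ with $M>|J|$, the horizon radius is $r_+=\frac12(\sqrt{M+J}+\sqrt{M-J})$. Radial projection to the horizon in the slice $t=0$ does not increase area, so $A_H=2\pi r_+V$. \done

We note that $g_0$ itself satisfies the null energy condition when, for example, $\omega=0$ and $\Ric_X\ge-2g_X$. Also, if $K$ is empty we may take $T=1$. So if the minimal enclosing area of a hidden surface violates \eqref{eq:cardy}, the contradiction is reached using only a finite time interval, whose length depends on the size of the violation and on the asymptotic region alone.

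Finally, suppose $X$ is a point and $\Omega$ is orientable. The past directed flow of a timelike field equal to $\partial_t$ in the end retracts $N$ onto $\Omega$, since by censorship its flow lines must end on $\Sigma$. If $\Omega\cap N_R$ is compact, then $A_H=0$. Otherwise some proper arc in $\Omega$ runs from $r=\infty$ to another end, and intersection with this arc is the required cohomology class.

\section{The Virial Identity}\label{sec:virial}

We now turn to the metric \eqref{eq:bondi}. Put $\psi=\chi f$, $y=\log\chi$ and $f_0=1+\lambda r^2$, and define
\begin{align}
G&=\tfrac p2r^{p-1}\log(f/f_0)-r^py_r, \notag\\
Q&=\tfrac12r^{p+2}(\psi/r^2)_r+\tfrac12r^p\psi y_r \label{eq:Q1}\\
 &=\chi\left[(p+1)m-r^{p-1}+E\right],\qquad E=r^pfy_r-rm_r. \label{eq:Q2}
\end{align}
Let $\underline\ell=\partial_u-\frac12\psi\partial_r$ be the ingoing null field. Let $k$ be the null vector obtained by adding a unit vector tangent to the sphere to the unit vector along $\partial_u$. The following formulas are derived in appendix \ref{app}.

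\begin{identity}\label{id:virial} (\textbf{The Virial Identity})
\[
r^p\chi\Ric(k,k)=G_u+Q_r+(p-1)r^{p-2}\chi .
\]
\end{identity}

\begin{identity}\label{id:radial}
\[
\Ric(\partial_r,\partial_r)=\frac pr\,y_r,\qquad
\Ric(\underline\ell,\underline\ell)=\frac{p\psi}{2r}\left(\underline\ell(\log f)+\tfrac12\psi_r\right).
\]
\end{identity}

For static metrics $G_u=0$, and identity \ref{id:virial} is a monotonicity formula of the kind used in \cite{XY,YLC}. What matters here is that all of the time dependence is an exact derivative, as in the classical virial theorem.

Assume the hypotheses of theorem \ref{thm:sph}, and enlarge $R$ so that $R>\rho(0)$. By identity \ref{id:radial}, $y_r\ge0$, so $y\le0$ and $\chi\le1$. On the inner boundary $\rho'=-\psi/2$. We integrate against the weight
\[
w(r)=1-a\left(\frac{r_0}r\right)^{p+1}-\epsilon\left(\frac{r_0}r\right)^{p+2},
\qquad a\ge0,\quad\epsilon>0,\quad a+\epsilon\le1 .
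\]
It is nonnegative and increasing on $r\ge r_0$, and $\mu=r^{p+2}w'$ has $\mu'<0$. For a radius $s\ge R$ set
\begin{align*}
B(u,s)&=w(r_0)r_0^{p-1}+\int_{r_0}^sw'r^{p-1}dr
+\left[\frac{\mu f}{2r^2}-w\big((p+1)m+E\big)\right]_{r=s},\\
P(u)&=\int_{\rho(u)}^R\frac{-\mu'\psi}{2r^2}\,dr\ \ge0,
\qquad\qquad I_s(u)=\int_{\rho(u)}^swG\,dr .
\end{align*}
Below, $C$ denotes constants independent of $T$ and $s$.

\begin{lemma}\label{lem:lower}
For $T\ge0$,
\[
I_s(T)-I_s(0)\ge\int_0^T\big(\chi(u,s)B(u,s)+P(u)\big)du-\big[wr^p\log f\big]_{(T,\rho(T))}-C .
\]
\end{lemma}

\textit{Proof:} Identity \ref{id:virial}, the null energy condition and an integration by parts give
\[
I_s'\ge-[wQ]_{r=s}+[w(Q-\rho'G)]_{r=\rho}+\int_\rho^sw'Q\,dr-(p-1)\int_\rho^swr^{p-2}\chi\,dr .
\]
By \eqref{eq:Q1} and $y_r\ge0$,
\[
\int_\rho^sw'Q\,dr\ge\frac12\int_\rho^s\mu\,(\psi/r^2)_r\,dr\ge\left[\frac{\mu\psi}{2r^2}\right]_\rho^s+P .
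\]
Since $\chi$ increases with $r$,
\[
(p-1)\int_\rho^swr^{p-2}\chi\,dr\le\chi(u,s)\left(\big[wr^{p-1}\big]_{r_0}^s-\int_{r_0}^sw'r^{p-1}dr\right).
\]
Using \eqref{eq:Q2} at $r=s$, we obtain $I_s'\ge\chi B+P+b$, where
\[
b=\left[w(Q-\rho'G)+\mu\rho'/r^2\right]_{r=\rho}.
\]

Let $L(u)=\log f(u,\rho(u))$. Because $\rho'=-\psi/2$, the terms in $y_r$ cancel on the inner boundary:
\[
Q-\rho'G=\tfrac12\rho^p\psi_r+2\rho^{p-1}\rho'-\tfrac p2\rho^{p-1}\rho'(L-\log f_0).
\]
Identity \ref{id:radial} gives $\frac12\psi_r\ge-L'$. Therefore
\[
b\ge-(w\rho^pL)'+\left(w'\rho^p+\tfrac p2w\rho^{p-1}\right)\rho'L-C|\rho'| .
\]
Since $\rho'<0$ and $L$ is bounded above, the middle term is at least $-C|\rho'|$. Finally $\int_0^\infty|\rho'|\,du=\rho(0)-r_0$. \done

\begin{lemma}\label{lem:upper}
For $T\ge0$,
\[
I_s(T)\le\big[wr^py\big]_{(T,\rho(T))}-\big[wr^py\big]_{(T,s)}+C\int_R^s\frac{dr}{f_0}+C\log(1+P(T))+C .
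\]
\end{lemma}

\textit{Proof:} Integrate $-wr^py_r$ by parts. Since $y\le0$ and $(wr^p)'\ge\frac p2wr^{p-1}$, we find that $I_s$ is at most the two boundary terms plus
\[
\frac p2\int_\rho^swr^{p-1}\log(\psi/f_0)\,dr .
\]
On $r\ge R$ we have $\log(\psi/f_0)\le f/f_0-1=-2mr^{1-p}/f_0$, and $m$ is bounded below. On $r\le R$ the integrand is at most $C\log(1+\psi)$. Now apply Jensen's inequality, noting that $\int_\rho^R\psi\,dr\le CP$. \done

\section{Proof of the Penrose Inequality in Spherical Symmetry}

\textit{Proof of theorem \ref{thm:sph}:} We may assume that $M$ is finite. Let
\[
\beta_0=\left(w(r_0)+\frac{a(p+1)}2+\frac{\epsilon(p+2)}3\right)r_0^{p-1}
+\frac{a(p+1)}2\lambda r_0^{p+1}-(p+1)M .
\]
We claim that for each $\beta<\beta_0$ there is $C>0$ such that, for all $T\ge0$,
\begin{equation}\label{eq:key}
\beta T+\int_0^TP\,du\le w(\rho)\rho^p\log\big(2|\rho'|\big)\Big|_{u=T}+C\log(1+P(T))+C .
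\end{equation}
When lemmas \ref{lem:lower} and \ref{lem:upper} are combined, the inner boundary terms add up to the first term on the right, since $\log f+y=\log\psi$. It remains to treat the terms at $r=s$.

In case (H), let $s\to\infty$ with $T$ fixed. Then $s^py\to0$, the integral of $1/f_0$ converges, and $I_s(0)$ has a finite limit. Also $E\to0$ and $\chi\to1$. So $\chi B$ converges, locally uniformly in $u$, to $\beta_0$ with $M$ replaced by $\lim_{r\to\infty}m(u,r)$. This exceeds $\beta$ for large $u$, which proves \eqref{eq:key}.

In case (F), the dominant energy condition gives
\begin{equation}\label{eq:dec}
0\le r^{p-1}fy_r\le2m_r\qquad\text{on }r\ge R,
\end{equation}
as shown in appendix \ref{app}. Thus $m$ increases with $r$ to its limit, and $E\le rm_r$. Since $m$ is bounded, \eqref{eq:dec} also shows that $\chi\to1$ uniformly in $u$. Consequently, for all sufficiently large $u$ and $s$,
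\[
\chi B\ge\tfrac12(\beta_0+\beta)-s\,m_r(u,s).
\]
Average the inequalities of the two lemmas over $s\in[s_1,s_1^2]$, using the probability measure $ds/(s\log s_1)$. The average of $sm_r$ is at most $2\sup|m|/\log s_1$, which is less than $\frac12(\beta_0-\beta)$ if $s_1$ is large. With $s_1$ now fixed, all other terms depending on $s$ are bounded uniformly in $T$. This proves \eqref{eq:key} in case (F).

Since $\psi$ is bounded on the inner boundary, $\kappa\ge0$. Let $\kappa'$ be zero or any number in $(0,\kappa)$. The first term on the right of \eqref{eq:key} is then at most $C-w(r_0)r_0^p\kappa'T$. Put
\[
\delta=\beta+w(r_0)r_0^p\kappa',\qquad \Pi(T)=\int_0^TP\,du .
\]
After enlarging $C$, inequality \eqref{eq:key} reads $\delta T+\Pi\le C\log(1+\Pi')+C$. If $\delta>0$, then $\Pi'\ge e^{\Pi/C}$ for all large $T$. But then $e^{-\Pi/C}$ decreases at a definite rate and reaches zero in finite time, whereas $\Pi$ is finite for every $T$. Hence $\delta\le0$, and letting $\beta\to\beta_0$ gives
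\[
\beta_0+w(r_0)r_0^p\kappa'\le0 .
\]

Taking $a=1-\epsilon$ and $\epsilon\to0$ yields the first inequality of \eqref{eq:sph}. Taking $a=0$, $\epsilon\to0$ and $\kappa'\to\kappa$ yields the second. Equality for the model spacetimes was checked in section \ref{sec:eq}. \done

\section{Open Problems}\label{sec:open}

The main problem left open is to prove theorem \ref{thm:sph} without symmetry. Its static case contains the Penrose inequality conjectured in \cite{YLC}. The proof of theorem \ref{thm:string} does not extend directly. Tilting a distant surface towards a null direction shortens it in only one direction, which is enough only when the remaining directions have bounded size. It would also be desirable to remove the conditions on the far region in definition \ref{def:sph} that are required to hold uniformly in time.

Theorem \ref{thm:string} gives a new test of cosmic censorship. In the supergravity theories with $AdS_3\times X$ vacua, initial data containing a trapped string should satisfy \eqref{eq:cardy}, with $A_H$ replaced by the minimal enclosing area. A counterexample could no longer be blamed on an unknown final state. A proof from the constraint equations would be the analogue, for these theories, of the Penrose conjecture studied in \cite{BK}.

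Finally, one may ask what happens when the circle at infinity is contractible in the exterior. The bounds of Hartman, Keller and Stoica \cite{HKS} in conformal field theory suggest that, for $J=0$, inequality \eqref{eq:cardy} persists for $M\ge1$ and is replaced by $A_H\le\pi V(M+1)$ for $-1\le M\le1$.

\appendix

\section{Derivation of the Identities}\label{app}

Write $F=\chi^2f=\chi\psi$, and let $g_2=-F\,du^2-2\chi\,du\,dr$. Its inverse has $g^{uu}=0$, $g^{ur}=-1/\chi$ and $g^{rr}=f$. The Christoffel symbols we need are
\[
\Gamma^r_{uu}=\tfrac12(\chi f_u+fF_r),\qquad
\Gamma^r_{ur}=\frac{F_r}{2\chi},\qquad
\Gamma^r_{rr}=y_r ,
\]
and $\Hess_{ij}r=-\Gamma^r_{ij}$. The wave operator and the Gauss curvature $K$ of $g_2$ satisfy
\[
\chi\,\Box r=\psi_r,\qquad \chi K=y_{ur}-\left(\frac{F_r}{2\chi}\right)_r .
\]
By the warped product formulas \cite{ONEILL}, the Ricci tensor of \eqref{eq:bondi} has no mixed components. It equals $Kg_2-\frac pr\Hess r$ on the $(u,r)$ plane, and on a unit vector $e$ tangent to the sphere,
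\[
\Ric(e,e)=\frac{(p-1)(1-f)}{r^2}-\frac{\Box r}r .
\]

For $k=\partial_u/\sqrt F+e$ this gives
\[
\chi\Ric(k,k)=-y_{ur}+\left(\frac{F_r}{2\chi}\right)_r
+\frac pr\left(\frac{f_u}{2f}+\frac{F_r}{2\chi}\right)
+\frac{(p-1)(\chi-\psi)}{r^2}-\frac{\psi_r}r .
\]
Multiplying by $r^p$, the right side becomes
\[
G_u+\left(\frac{r^pF_r}{2\chi}-r^{p-1}\psi\right)_r+(p-1)r^{p-2}\chi .
\]
Since $F_r/\chi=\psi_r+\psi y_r$, the expression in parentheses is \eqref{eq:Q1}. This proves identity \ref{id:virial}. Formula \eqref{eq:Q2} follows from
\[
\tfrac12r^{p+2}(f/r^2)_r=(p+1)m-r^{p-1}-rm_r .
\]

For the radial null fields, $\Hess r(\partial_r,\partial_r)=-y_r$ and
\[
\Hess r(\underline\ell,\underline\ell)=-\tfrac12\chi f_u-\tfrac14\psi^2y_r
=-\tfrac12\psi\left(\underline\ell(\log f)+\tfrac12\psi_r\right),
\]
which proves identity \ref{id:radial}.

Finally, the trace of the Einstein tensor over the $(u,r)$ plane is
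\[
\frac pr\Box r-\frac{p(p-1)(1-f)}{r^2}.
\]
When $\lambda=0$ this equals $p\,r^{-p}(r^{p-1}fy_r-2m_r)$. The dominant energy condition makes it nonpositive, which gives \eqref{eq:dec}.

\end{document}
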